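\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Almost periodic geodesics on Hilbert ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which ellipsoids in general position in Hilbert space share with Jacobi's ellipsoids the property that a generic geodesic is almost periodic. This happens exactly when the spectrum approaches each of its limit points from one side only, and the square roots of the distances to this point are summable. In all other cases a generic geodesic is not almost periodic, although the classical first integrals are all present. For the squared semi-axes $1+j^{-s}$, the condition is $s>2$.
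\end{abstract}

\section{Introduction} \label{intro}

Jacobi integrated the equation of geodesics on an ellipsoid by means of elliptic coordinates. His solution shows that, outside a nowhere dense set of initial conditions, every geodesic is quasi-periodic; see \cite{Au,Kn1,Mo}. Arnold proposed to carry this theory over to symmetric operators in Hilbert space, with discrete or continuous spectrum \cite{Ar1,Ar2}. Infinite-dimensional elliptic coordinates have since been studied in \cite{KS,Os,Va}. Here we take up the dynamical part of Arnold's problem: on which Hilbert ellipsoids does Jacobi's conclusion remain true?

Let $H$ be a separable infinite-dimensional real Hilbert space, and let $A$ be a bounded symmetric operator whose spectrum $\sigma$ lies in $(0,\infty)$. Our ellipsoid is
\begin{equation} \label{ell}
\langle A^{-1}x,x\rangle=1 .
\end{equation}
Throughout the paper it is in {\it general position}: every eigenvalue of $A$ is simple and is an isolated point of $\sigma$. Continuous spectrum is allowed.

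The unit tangent vectors $\xi=(x,v)$ form a closed subset $X$ of $H\times H$, and the geodesic flow is given by
\begin{equation} \label{geod}
\dot x=v,\qquad \dot v=-\lambda A^{-1}x,\qquad \lambda=\frac{\langle A^{-1}v,v\rangle}{|A^{-1}x|^2}.
\end{equation}
The multiplier $\lambda$ stays between two positive constants, and the flow is continuous and defined for all times. A geodesic is {\it almost periodic} if $x(t)$ is a uniform limit on $\R$ of trigonometric polynomials with coefficients in $H$. The velocity $v(t)$, being uniformly continuous, is then almost periodic too. A property holds for a {\it generic} geodesic if it holds on a countable intersection of open dense subsets of $X$.

Call a limit point $p$ of $\sigma$ {\it tame} if, for some $r>0$, one of the intervals $(p-r,p)$, $(p,p+r)$ is disjoint from $\sigma$, and
\begin{equation} \label{tame}
\sum_{a\in\sigma,\ |a-p|<r}\sqrt{|a-p|}<\infty .
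\end{equation}
Our result is the following alternative. {\it If all limit points of $\sigma$ are tame, a generic geodesic is almost periodic. Otherwise, a generic geodesic is not almost periodic.} These are Theorems \ref{yes} and \ref{no}.

For example, consider the ellipsoid $\sum x_j^2/a_j=1$. If $a_j=1+j^{-s}$, the first case occurs for $s>2$ and the second for $0<s\le2$. The sequence $a_j=1+2^{-j}$ belongs to the first case, whereas $a_j=1+(-2)^{-j}$ belongs to the second.

The closest earlier results come from the spectral theory of Schr\"odinger operators.
\begin{enumerate}
\item In finite dimension, the Gauss map takes geodesics to reparameterized trajectories of the Neumann system \cite{Kn2}, and these yield finite-gap potentials \cite{Mo}. The infinite-dimensional system associated with Hill's operator, whose eigenvalues tend to infinity, is treated in \cite{DLT,MT}.

\item Sodin and Yuditskii \cite{SY} proved that reflectionless potentials with a homogeneous spectrum of finite total gap length are almost periodic. They write the Abel map as a series of harmonic measures, whose convergence is governed by Widom's condition \cite{Wi}.

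\item There are spectral sets for which reflectionless operators fail to be almost periodic \cite{DY,VY}.
\end{enumerate}
In the last two items, the ends of all spectral gaps are prescribed. An ellipsoid prescribes only half of them. The others depend on the geodesic, and the bands between the gaps can be arbitrarily thin, so these results do not decide our question. We borrow from \cite{SY,Wi} the idea of estimating the terms of the Abel map by harmonic functions. Inequality (\ref{tame}) is the Blaschke condition, familiar from the theory of orthogonal polynomials with infinitely many mass points \cite{PY}.

In Section \ref{integrals} we write down the first integrals and dispose of the continuous spectrum. Section \ref{finite} presents Jacobi's solution in the form that we need, and Section \ref{adding} describes how it changes when a geodesic is slightly displaced along any number of new axes. Each new axis contributes a bounded oscillating term to the phases of the old motion. In Section \ref{stable} we show that, in the tame case, the sum of these terms is uniformly small. In Section \ref{unstable} we show that otherwise it can be made arbitrarily large.

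\section{First integrals and continuous spectrum} \label{integrals}

For $\xi=(x,v)\in X$ and a complex number $z\notin\sigma$, set
$$
U(z)=\langle (A-z)^{-1}x,x\rangle-1,\quad V(z)=\langle (A-z)^{-1}x,v\rangle,\quad W(z)=\langle (A-z)^{-1}v,v\rangle,
$$
and
$$
\Phi(z)=V(z)^2-U(z)W(z).
$$
The function $\Phi(z)$ is the discriminant of the equation for the intersection of the line $x+\R v$ with the confocal quadric of parameter $z$. The next statement is therefore the theorem of Chasles, whose usual proof does not depend on the dimension.

\begin{proposition} \label{chasles}
For every $z\notin\sigma$, the value $\Phi(z)$ is constant along each geodesic.
\end{proposition}

\proof
One has $U(0)=V(0)=0$ and $z(A-z)^{-1}A^{-1}=(A-z)^{-1}-A^{-1}$. Hence (\ref{geod}) gives
\begin{equation} \label{lax}
\dot U=2V,\qquad \dot V=W-\frac{\lambda}{z}\,U,\qquad \dot W=-\frac{2\lambda}{z}\,V,
\end{equation}
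and $\dot\Phi=0$ follows.
\proofend

Let $a$ be an eigenvalue, and let $x_a,v_a$ be the components of $x,v$ along its unit eigenvector $e_a$. The double poles of $V^2$ and $UW$ at $a$ cancel, and
\begin{equation} \label{res}
\operatorname{Res}_a\Phi=U_a v_a^2-2V_a x_av_a+W_a x_a^2 ,
\end{equation}
where $U_a,V_a,W_a$ are the values at $a$ of the regular parts of $U,V,W$. Since $a$ is isolated in $\sigma$, these coefficients are bounded on $X$.

\begin{proposition} \label{cont}
An almost periodic geodesic lies in the closed linear span of the eigenvectors of $A$.
\end{proposition}

\proof
Let $T$ be the time average of the almost periodic operator-valued function $\lambda\,x\otimes x$. This is a compact symmetric operator. Averaging the identity
$$
\frac{d}{dt}(x\otimes v-v\otimes x)=[A^{-1},\lambda\,x\otimes x],
$$
we find that $T$ commutes with $A$. The eigenspaces of $T$ with non-zero eigenvalues are finite-dimensional and $A$-invariant, so they are spanned by eigenvectors of $A$. If $h$ is orthogonal to all eigenvectors of $A$, then $Th=0$. The non-negative almost periodic function $\lambda\langle x,h\rangle^2$ thus has zero average, and it vanishes identically.
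\proofend

\section{Geodesics in coordinate subspaces} \label{finite}

A {\it coordinate subspace} is the span $L$ of finitely many, and at least two, eigenvectors of $A$. The set $X_L=X\cap(L\times L)$ is invariant under the flow. Let $a_0<\dots<a_N$ be the eigenvalues of $A$ on $L$, and let $\Pi(z)=\prod(z-a_j)$. For $\xi\in X_L$, the functions $U,V,W,\Phi$ are rational, with at most simple poles at the points $a_j$.

\subsection{Gaps and ovals} \label{gaps}

Since $U(z)/z=\sum x_{a_j}^2/\big(a_j(a_j-z)\big)$, we have
\begin{equation} \label{prod}
U(z)=-\frac{z}{\Pi(z)}\prod_{i=1}^N(z-\mu_i),\qquad a_{i-1}\le\mu_i\le a_i .
\end{equation}
The numbers $\mu_i$ are the elliptic coordinates of $x$. Next, $\Phi(0)=0$ and $\Phi(z)\sim-1/z$ at infinity, so
$$
R(z):=\Phi(z)\Pi(z)^2=-z\,\Pi(z)\prod_{l=1}^{N-1}(z-c_l).
$$
We say that $\xi$ is a {\it regular point} of $X_L$ if all roots of $R$ are simple. Put $y_i=(V\Pi)(\mu_i)$. The points $P_i=(\mu_i,y_i)$ lie on the curve $y^2=R(z)$. The following facts are classical \cite{Au,Kn1,Mo}.

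\begin{proposition} \label{jacobi}
Let $\xi$ be regular, and let $\Sigma\subset X_L$ consist of the points with the same function $\Phi$. Then $\{z>0:R(z)\ge0\}$ is a union of $N$ disjoint segments $I_i\subset[a_{i-1},a_i]$. If $\gamma_i$ is the real oval of the curve over $I_i$, then
$$
(P_1,\dots,P_N):\Sigma\to\gamma_1\times\dots\times\gamma_N
$$
is a finite covering. Along a geodesic,
\begin{equation} \label{dubr}
\frac{dz}{y}(\dot P_i)=-\frac{2}{(U\Pi)'(\mu_i)}=\frac{2}{\mu_i\prod_{l\ne i}(\mu_i-\mu_l)} .
\end{equation}
\end{proposition}

\proof
The residues (\ref{res}) are non-zero, so no pair $(x_{a_j},v_{a_j})$ vanishes on $\Sigma$. At a dense set of times all $x_{a_j}$ are therefore non-zero, and then $a_{i-1}<\mu_i<a_i$. Since $R(\mu_i)\ge0$ and $R$ changes sign at every $a_j$, each segment $[a_{i-1},a_i]$ contains a component $I_i$ of $\{R\ge0\}$. The ends of these components exhaust the $2N$ non-zero roots of $R$. By continuity, $\mu_i\in I_i$ at all times.

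Conversely, let points $P_i\in\gamma_i$ be given. Define $U$ by (\ref{prod}), let $V\Pi$ be the polynomial of degree at most $N$ with the values $0,y_1,\dots,y_N$ at $0,\mu_1,\dots,\mu_N$, and put $W=(V^2-\Phi)/U$. Then $W\Pi$ is a polynomial. The coefficients of $1/(a_j-z)$ in $U,V,W$ form a symmetric $2\times2$ matrix, which has rank one because $R$ has a simple root at $a_j$. It is non-negative when the inequalities in (\ref{prod}) are strict, and hence always. This matrix determines $(x_{a_j},v_{a_j})\ne0$ up to sign. The resulting point is in $X_L$, since $U(0)=V(0)=0$ and $W\sim-1/z$. This proves the covering property.

If $y_i\neq0$, we obtain (\ref{dubr}) by differentiating $(U\Pi)(\mu_i)=0$ and using (\ref{lax}). If $y_i=0$, use $dz/y=2dy/R'$, together with $\dot y_i=(W\Pi)(\mu_i)$ and $R'(\mu_i)=-(U\Pi)'(\mu_i)(W\Pi)(\mu_i)$.
\proofend

We call the segments $I_i$ {\it gaps}, and we orient each oval by the motion of $P_i$. At a real point where $\Phi<0$, the functions $U$ and $W$ are non-zero and have the same sign. This sign determines the side on which a new gap opens.

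\begin{lemma} \label{open}
Let $\xi=(x,v)$ be a regular point of $X_L$, and let $J\subset(0,\infty)$ be a segment on which $R<0$. For an eigenvalue $a\in J$ and small $\eps>0$, the point
$$
\xi'=\big(\sqrt{1-\eps^2/a}\;x+\eps e_a,\ v\big)
$$
is regular in $X_{L\oplus\R e_a}$. It has a gap with one end at $a$ and of length between $C_1\eps^2$ and $C_2\eps^2$. This gap is to the left of $a$ if $U<0$ on $J$, and to the right if $U>0$. The constants $C_1,C_2>0$ and the bound on $\eps$ do not depend on $a$.
\end{lemma}

\proof
The function $\Phi$ of the point $\xi'$ equals
$$
\Big(1-\frac{\eps^2}{a}\Big)\Phi(z)-\frac{\eps^2 zW(z)}{a(a-z)} .
$$
By the implicit function theorem, it has simple zeros near the points $c_l$, and one more zero $c$ with $a-c=\eps^2\big(W(a)/\Phi(a)+o(1)\big)$, uniformly in $a\in J$. The new gap has the ends $a$ and $c$.
\proofend

It follows that {\it regular points are dense in $X_L$}. Indeed, for $N=1$ every point is regular. Adding the eigenvalues in increasing order, we get a regular point for every $N$ from Lemma \ref{open}. For $N\ge2$ the manifold $X_L$ is connected, and the discriminant of $R$ is a non-zero analytic function on it.

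\subsection{Angle variables} \label{angles}

Consider the forms $z\,q(z)\,dz/y$, where $q$ is a real polynomial of degree at most $N-1$. If such a form has zero period over $\gamma_i$, then $q$ has a root inside $I_i$. Hence there are unique forms
$$
\omega_k=\frac{z\,q_k(z)\,dz}{y},\qquad \oint_{\gamma_i}\omega_k=\delta_{ik}.
$$
The polynomial $q_k$ has one root inside each gap $I_i$ with $i\ne k$, and no other roots. Put
\begin{equation} \label{theta}
\theta_k=\sum_{i=1}^N\int^{P_i}\omega_k \pmod 1,
\end{equation}
each integral being taken along $\gamma_i$ from the left end of $I_i$. The map $\theta=(\theta_1,\dots,\theta_N)$ from the product of the ovals to $\R^N/\Z^N$ is a local diffeomorphism, because the $\mu_i$ are distinct. It induces an isomorphism of the fundamental groups, so it is a diffeomorphism. By (\ref{dubr}) and the Lagrange interpolation formula,
$$
\dot\theta_k=\nu_k,
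$$
where $\nu_k$ is twice the coefficient of $z^{N-1}$ in $q_k$. In particular, the geodesics of regular points are quasi-periodic.

We need a weak form of the non-degeneracy of these frequencies.

\begin{lemma} \label{indep}
The regular points with rationally independent $\nu_1,\dots,\nu_N$ are dense in $X_L$.
\end{lemma}

\proof
The case $N=1$ is trivial. The reconstruction in Proposition \ref{jacobi} depends continuously on $c_1,\dots,c_{N-1}$, so these numbers vary freely near a regular point. By the Baire theorem, it suffices to exclude a non-trivial integer relation $\sum m_k\nu_k=0$ holding on an open set.

Given such a relation, the polynomial $q=\sum m_kq_k$ has degree at most $N-2$, and the form $zq\,dz/y$ has the constant periods $m_i$. Write them as integrals over fixed contours around the gaps, and differentiate with respect to $c=c_l$. We find that the form
$$
\frac{z\,G(z)\,dz}{(z-c)\,y},\qquad G=q+2(z-c)\frac{\partial q}{\partial c},
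$$
has zero periods around all gaps. Thus $G$ has a root in each of the $N-1$ gaps of which $c$ is not an end.

The form is single-valued outside the gaps and the ray $(-\infty,0]$, and it is $O(|z|^{-3/2})\,dz$ at infinity. By the Cauchy theorem, its integral along this ray vanishes too. So $G$ also has a negative root. Since $\deg G\le N-1$, we get $G=0$, and hence $q(c_l)=0$. This holds for all $l$, so $q=0$ and all $m_i$ vanish.
\proofend

\subsection{A harmonic function} \label{harm}

For $i\ne k$, the $i$th term of (\ref{theta}) is a single-valued real function on $\gamma_i$, odd under $y\mapsto-y$. Denote its range by $[-d_{ki},d_{ki}]$.

To estimate these amplitudes, let $\Delta$ be a disc whose horizontal diameter lies in $(0,\infty)$, misses $I_k$, and has its ends outside the gaps. Choose a branch of $y$ in the upper half-plane, and set
\begin{equation} \label{g}
g(z)=\re\int^z\omega_k\quad (\im z\ge0),\qquad g(\bar z)=g(z),
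\end{equation}
integrating from an end of the diameter. On the diameter, the form $\omega_k$ is imaginary outside the gaps and real in the gaps, and its integral over each of these gaps is zero. Therefore $g$ is continuous in $\overline\Delta$, vanishes on the part of the diameter outside the open gaps, and is harmonic elsewhere in $\Delta$. In particular, $|g|$ is subharmonic. Moreover,
\begin{equation} \label{dmax}
d_{ki}=\max_{I_i}|g|\qquad\mbox{for } I_i\subset\Delta .
\end{equation}

We shall use a standard bound. If $|g|\le C$ in a disc with center $b$ and radius $\rho$ contained in $\Delta$, and $g$ vanishes on one of its radii, then
\begin{equation} \label{slit}
|g(z)|\le 2C\sqrt{|z-b|/\rho}
\end{equation}
in this disc. Indeed, the square root maps the slit disc to a half-disc, and shows that the harmonic measure of the circle is at most $\frac4\pi\arctan\sqrt{|z-b|/\rho}$.

\section{Adding new axes} \label{adding}

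In this section we assume that the eigenvectors span $H$. The union of the sets $X_L$ is then dense in $X$. A limit point $p$ of $\sigma$ is not an eigenvalue, so $U(p)$ and $\Phi(p)$ are defined and continuous on every $X_L$. Our first step is to move $p$ out of the gaps.

\begin{lemma} \label{band}
Choose finitely many limit points of $\sigma$ and, for each of them, a side from which it is approached by eigenvalues. Every non-empty open subset of $X$ contains a point of some $X_L$ such that, at each chosen point $p$, one has $\Phi(p)<0$, with $U(p)<0$ if the chosen side is the left one and $U(p)>0$ if it is the right one.
\end{lemma}

\proof
Start with a point $(x,v)$ of some $X_{L'}$ in the open set. For each $p$, take two distinct eigenvalues $a,a'$ on the chosen side of $p$, with $e_a,e_{a'}\notin L'$. Consider the point
$$
\Big(\kappa x+\eps\sum_p e_a,\ \kappa'v+\eps\sum_p e_{a'}\Big),
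$$
where the factors $\kappa,\kappa'=1+O(\eps^2)$ are chosen so that it lies in $X$. Fix a small $\eps$, and let all the pairs $a,a'$ tend to their points $p$. Then
$$
U(p)=\frac{\eps^2}{a-p}+O(1),\qquad V(p)=O(1),\qquad W(p)=\frac{\eps^2}{a'-p}+O(1),
$$
which gives the required signs.
\proofend

Now let $\xi_0$ be a regular point of $X_{L_0}$ with $n$ gaps. Denote its objects by $\Pi_0,\Phi_0,R_0,\Sigma_0$ and $q_k^0,\theta^0_k,\nu^0_k$. Let $K\subset(0,\infty)$ be a compact set of measure zero on which $R_0<0$.

Consider regular points $\xi_m\in X_{L_m}$, where $L_m\supset L_0$ and $\xi_m\to\xi_0$. Assume that the {\it new} eigenvalues, those of $L_m\ominus L_0$, lie in an $o(1)$-neighborhood of $K$. There is no restriction on their number. To compare the curves, put $\Pi_{\rm new}=\Pi_m/\Pi_0$ and $Y=y/\Pi_{\rm new}(z)$, so that the curve of $\xi_m$ becomes $Y^2=\Phi_m\Pi_0^2$.

\begin{proposition} \label{conv}
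The following holds as $m\to\infty$.
\begin{enumerate}
\item The point $\xi_m$ has $n$ gaps that converge to those of $\xi_0$. We call them old and number them $1,\dots,n$. The remaining, new, gaps lie in an $o(1)$-neighborhood of $K$.

\item For $k\le n$, write the form $\omega_k$ of $\xi_m$ as $f_k\,dz/Y$. Then $f_k\to zq_k^0$ and $\Phi_m\Pi_0^2\to R_0$ uniformly on compact subsets of $\C\setminus K$. Also, $\nu_k\to\nu_k^0$.

\item For any times $t_m$, the sequence $\xi_m(t_m)$ has a subsequence converging to a point $\eta\in\Sigma_0$. Along this subsequence, the sum of the $n$ old terms in (\ref{theta}) tends to $\theta^0_k(\eta)$ for each $k\le n$.
\end{enumerate}
\end{proposition}

\proof
Convergence of functions will mean uniform convergence on compact subsets of $\C\setminus K$. The components of $\xi_m$ orthogonal to $L_0$ tend to zero. So the functions $U\Pi_0$, $V\Pi_0$, $W\Pi_0$ of $\xi_m$ converge to those of $\xi_0$, and $\Phi_m\Pi_0^2\to R_0$. The roots of $R_0$ are simple, $R_0<0$ near $K$, and all gaps lie in the convex hull of $\sigma$. This proves the first claim. As $K$ has measure zero, the total length of the new gaps tends to zero.

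There are as many new gaps as new eigenvalues. Choose a point $\zeta_i$ in each new gap, and put
$$
B(z)=\frac{\prod_{\rm new}(z-\zeta_i)}{\Pi_{\rm new}(z)} .
$$
We claim that $B\to1$, uniformly in the choice of the $\zeta_i$. If $\zeta_i=\mu_i$, then (\ref{prod}) reads
\begin{equation} \label{UB}
U\Pi_0=-z\,B(z)\prod_{\rm old}(z-\mu_i).
\end{equation}
At time zero, the left hand side converges to the corresponding polynomial of $\xi_0$. By the Hurwitz theorem the old $\mu_i$ converge to its non-zero roots, and so $B\to1$. Any other choice of the $\zeta_i$ multiplies $B$ by $\prod_{\rm new}\big(1+O(|I_i|)\big)=1+o(1)$, which proves the claim.

For $k\le n$, the polynomial $q_k$ has a root $\zeta_i$ in every new gap. Thus $f_k=z\,h_kB$, where $h_k$ is a polynomial of degree at most $n-1$, with the same leading coefficient as $q_k$. The old ovals converge to those of $\xi_0$. So do their orientations, since $(dz/Y)(\dot P_i)=-2/(U\Pi_0)'(\mu_i)$. The conditions on the $n$ old periods form a linear system for $h_k$, whose matrix tends to the invertible matrix of the system for $q_k^0$. Hence $h_k\to q^0_k$, and the second claim follows.

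Finally, divide (\ref{UB}) by $z\Pi_0$ and integrate over a fixed contour that surrounds $K$ but none of the roots of $\Pi_0$. Since $B\to1$, we get $\sum_{\rm new}x_a^2/a\to0$, uniformly in time. Thus the component $x^\perp(t)$ orthogonal to $L_0$ is uniformly small. By (\ref{geod}) the same is true of $\ddot x^\perp$, and by the Taylor formula, of $\dot x^\perp$. Therefore $\xi_m(t_m)$ has a subsequence converging to a point $\eta\in X_{L_0}$. By Proposition \ref{chasles}, $\eta\in\Sigma_0$.

Along this subsequence, $U\Pi_0$ and $V\Pi_0$ converge to the corresponding polynomials of $\eta$. So the old points $\big(\mu_i,(V\Pi_0)(\mu_i)\big)$ converge to the points $P_i$ of $\eta$. Together with the second claim, this completes the proof.
\proofend

\section{Almost periodicity in the tame case} \label{stable}

\begin{theorem} \label{yes}
If every limit point of $\sigma$ is tame, then a generic geodesic on the ellipsoid (\ref{ell}) is almost periodic.
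\end{theorem}

\proof
A tame point has no other limit points nearby. Hence there are finitely many limit points, $\sigma$ is countable, and the eigenvectors span $H$.

Take a non-empty open subset of $X$, and apply Lemma \ref{band} to all the limit points. Choose $r$ so small that the segments $[p-r,p+r]$ are disjoint, lie in $(0,\infty)$, contain no eigenvalues of the subspace $L$ given by the lemma, and satisfy $\Phi<0$ throughout. We also require that their ends are not in $\sigma$, and that the conditions in the definition of a tame point hold for this $r$.

Let $L_0\supset L$ be spanned by the finitely many eigenvectors whose eigenvalues lie outside these segments. After a small perturbation in $X_{L_0}$, we obtain a regular point $\xi_0$ in the given open set, with the same signs of $\Phi$ and $U$ on the segments.

We shall prove that, for every $\eps>0$, the trajectory of each point sufficiently close to $\xi_0$ stays for all times within $\eps$ of some quasi-periodic function. This implies the theorem. Indeed, the set of points with this property then contains an open dense set for every $\eps$, and a uniform limit of quasi-periodic functions is almost periodic.

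Let $K$ be the part of $\sigma$ in the segments. List the eigenvalues in each segment in the order in which they approach $p$. Call a coordinate subspace {\it admissible} if it is obtained from $L_0$ by adding an initial part of each list. Regular points of admissible subspaces are dense in $X$. Let $\xi_m\to\xi_0$ be a sequence of such points, so that Proposition \ref{conv} applies. The main estimate is
\begin{equation} \label{small}
\sum_{i\ {\rm new}}d_{ki}\to0\qquad(k\le n).
\end{equation}

We prove it for the gaps near one limit point $p$, approached from the left by the eigenvalues $b_1<b_2<\cdots$. For the other side, reverse the directions and the sign of $U$. Put $b_0=p-r$.

Fix $s\in[p-r,p+r]\setminus K$. For large $m$, the point $\xi_m$ satisfies $\Phi(s)<0$ and $U(s)<0$. By (\ref{prod}), the second inequality means that either $s$ exceeds all eigenvalues of $L_m$, or $s$ lies between an eigenvalue of $L_m$ and the next elliptic coordinate to its right. By the first inequality, $s$ is not in a gap. Consequently, {\it no gap lies between $s$ and the nearest eigenvalue of $L_m$ to the left of $s$}.

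Apply this to $s=p\pm r$. We see that $[p,p+r]$ is free of gaps, and that the gaps in $[p-r,p]$ are segments $J_j\subset[b_{j-1},b_j]$, one for each $b_j$ occurring in $L_m$. Let $\delta_j$ be the amplitude $d_{ki}$ of the gap $J_j$, and let $\delta_j=0$ if $b_j$ does not occur.

Consider the function (\ref{g}) in the disc $\Delta$ with center $p$ and radius $r$. By Proposition \ref{conv}, $|g|\le C$ on $\partial\Delta$ with $C$ independent of $m$, and hence $|g|\le C$ in $\Delta$. Since $g$ vanishes on $[p,p+r]$, formulas (\ref{dmax}) and (\ref{slit}) give
$$
\delta_j\le2C\sqrt{(p-b_{j-1})/r}.
$$
By (\ref{tame}), this bound is summable in $j$.

Next, fix $j$ and a positive $\rho<\min(b_{j+1}-b_j,\,b_j-b_0)$, and consider those $m$ for which $b_j$ occurs. Taking $s=b_j+\rho$, we see that $g$ vanishes on $[b_j,b_j+\rho]$ for large $m$. Taking $s$ slightly smaller than $b_j$, we see that $J_j$ shrinks to the point $b_j$. By (\ref{slit}), $\delta_j\to0$. Dominated convergence now proves (\ref{small}).

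Let $\nu^{(m)}\in\R^n$ be the vector of the old frequencies of $\xi_m$. The sums (\ref{theta}) are linear in time. Therefore (\ref{small}) and the last part of Proposition \ref{conv} show that, uniformly in $t$, the point $\xi_m(t)$ is at distance $o(1)$ from the fiber of the finite covering
$$
\theta^0:\Sigma_0\to\R^n/\Z^n
$$
over $\theta^0(\xi_0)+t\nu^{(m)}$. Let $\Lambda:\R^n\to\Sigma_0$ be the lift of the map $u\mapsto\theta^0(\xi_0)+u$ with $\Lambda(0)=\xi_0$. It is periodic with respect to a lattice. The distances between distinct points of a fiber are bounded below, and $\xi_m(t)$ is continuous in $t$. Hence
$$
\sup_{t\in\R}\,\big|\xi_m(t)-\Lambda(t\nu^{(m)})\big|\to0,\qquad \nu^{(m)}\to\nu^0 .
$$

The sequence $\xi_m$ was arbitrary. So, given $\eps$, there is an open neighborhood of $\xi_0$ in which every regular point $\xi$ of an admissible subspace satisfies
$$
\sup_{t\in\R}|\xi(t)-\Lambda(t\nu)|\le\eps\quad\mbox{for some } \nu \mbox{ with } |\nu-\nu^0|\le1 .
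$$
This condition on $\xi$ is closed, because the flow is continuous and $\nu$ ranges over a compact set. It therefore holds in the whole neighborhood.
\proofend

\section{Loss of almost periodicity} \label{unstable}

\begin{theorem} \label{no}
If some limit point of $\sigma$ is not tame, then a generic geodesic on the ellipsoid (\ref{ell}) is not almost periodic.
\end{theorem}

If the eigenvectors do not span $H$, this follows from Proposition \ref{cont}: the points $(x,v)$ with $x$ and $v$ in their closed span form a nowhere dense subset of $X$. So assume that they span $H$.

Fix an eigenvalue $a_*$. For a regular point of a coordinate subspace containing $e_{a_*}$, let $I_k$ be the gap with the end $a_*$, and put
$$
D=\sum_{i\ne k}d_{ki}.
$$

\begin{proposition} \label{large}
If some limit point $p$ is not tame, then every non-empty open subset of $X$ contains regular points with arbitrarily large $D$.
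\end{proposition}

\proof
By Lemma \ref{band} and a small perturbation, the open set contains a regular point $\xi_0\in X_{L_0}$ with $e_{a_*}\in L_0$ and $R_0(p)<0$. We assume that $U(p)<0$; in the other case, interchange left and right.

The form $\omega_k$ of $\xi_0$ is imaginary and non-zero at $p$. Hence there are a small disc $\Delta$ with center $p$ and radius $r$, a branch of $y$, and a constant $\beta>0$ with the following properties. One has $R_0<0$ on the closed diameter, and the function (\ref{g}) of $\xi_0$ satisfies
\begin{equation} \label{g0}
g_0(z)\ge3\beta\,|\im z|\quad\mbox{in } \overline\Delta .
\end{equation}

We first open one short gap that contains many eigenvalues. For a small $\eps$ and an eigenvalue $a$ with $|a-p|<\eps$, Lemma \ref{open} gives a regular point $\xi'$, at distance $O(\eps)$ from $\xi_0$, with a gap $[c,a]$ of length between $C_1\eps^2$ and $C_2\eps^2$. We claim that, for a suitable $a$, there is a finite set $F$ of eigenvalues in $(c,a)$ such that
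\begin{equation} \label{many}
\sum_{b\in F}\sqrt{(b-c)(a-b)}>1/\eps .
\end{equation}

If eigenvalues approach $p$ from the right, take $p<a<p+C_1\eps^2/2$. Then $p$ lies inside $(c,a)$, and infinitely many eigenvalues give terms bounded away from zero.

Otherwise, an interval to the right of $p$ is disjoint from $\sigma$. As $p$ is not tame, the sum of $\sqrt{p-b}$ over the points of $\sigma$ in $(p-C_1\eps^2/2,\,p)$ diverges. The eigenvalues are dense in $\sigma$, so the sum over the eigenvalues diverges as well. Take $a<p$. An eigenvalue $b<a$ in this interval satisfies $b-c\ge C_1\eps^2/2$, and the sum of $\sqrt{a-b}$ over such $b$ tends to infinity as $a$ increases to $p$. This proves (\ref{many}).

Next, we cut this gap at the points of $F$. For each $b\in F$, fix a point $s_b$ slightly to the right of $b$, preceding the next point of $F\cup\{a\}$, so that (\ref{many}) still holds with $s_b$ in place of $b$. For small $\tau>0$, put
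$$
f(z)=\re\sqrt{(z-c-\tau)(a-\tau-z)},\qquad
\psi(z)=f(z)-\frac{r}{\log(2r/\tau)}\sum_{b\in F}\log\frac{2r}{|z-b|},
$$
where the root has non-negative real part. The function $f$ vanishes on the real axis outside $(c+\tau,a-\tau)$, and is positive and harmonic elsewhere. So $f$ and $\psi$ are subharmonic. Fix $\tau$ so small that the points $s_b$ are farther than $\tau$ from $F\cup\{c,a\}$ and
\begin{equation} \label{psi}
\sum_{b\in F}\psi(s_b)>1/\eps .
\end{equation}

Add the vectors $e_b$, $b\in F$, to $L_0\oplus\R e_a$. In the resulting subspace take a regular point $\xi_\eps$, at distance less than $\eps$ from $\xi'$, whose function $\Phi$ is positive on $[c+\tau,a-\tau]$ outside the $\tau$-neighborhood of $F$. Any regular point close enough to $\xi'$ will do. The points $s_b$ lie in gaps of $\xi_\eps$. These gaps are distinct, since they are separated by eigenvalues.

Let $g$ be the function (\ref{g}) of $\xi_\eps$ in $\Delta$. As $\eps\to0$, Proposition \ref{conv} applies with $K=\{p\}$. For the appropriate branch, the derivative of $g-g_0$ along the upper half of $\partial\Delta$ tends to zero uniformly, and $g-g_0$ vanishes at both ends of this arc. Also, $f\le2|\im z|$ on $\partial\Delta$ for small $\eps$, because $[c,a]$ shrinks to $p$. By (\ref{g0}), for small $\eps$,
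$$
g\ge2\beta\,|\im z|\ge\beta\psi\quad\mbox{on }\partial\Delta .
$$

Consider now a point of the diameter outside the open gaps, so that $g=0$ there. Either $f=0$ at this point, or the point is within $\tau$ of some $b\in F$. In the latter case the corresponding logarithmic term in $\psi$ is at least $r$, while $f\le r$. In both cases $\psi\le0$.

The maximum principle gives $g\ge\beta\psi$ in $\Delta$. By (\ref{dmax}) and (\ref{psi}), the point $\xi_\eps$ has $D>\beta/\eps$. Since $\beta$ does not depend on $\eps$ and $\xi_\eps\to\xi_0$, the proposition follows.
\proofend

\paragraph{Proof of Theorem \ref{no}.}
Let $X_*$ be the set on which $\operatorname{Res}_{a_*}\Phi\ne0$. It is open and invariant. It is also dense, since it contains the regular points of all coordinate subspaces containing $e_{a_*}$. By (\ref{res}), the function $v_{a_*}+ix_{a_*}$ is bounded away from zero along each trajectory in $X_*$. Denote its continuous argument by $\pi\varphi(t)$. For $M\ge1$, let $G_M\subset X_*$ consist of the points for which
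\begin{equation} \label{four}
\big(\varphi(s+t)-\varphi(s)\big)-\big(\varphi(s'+t)-\varphi(s')\big)>M
\end{equation}
for some real $s,s',t$. This set is open.

By a theorem of Bohr (see \cite{JT}), the argument of an almost periodic function bounded away from zero is the sum of a linear function and an almost periodic one. So no almost periodic geodesic belongs to all the sets $G_M$. It remains to show that each of them is dense.

Consider a regular point as in Proposition \ref{large}. By (\ref{geod}), the function $\varphi$ is strictly increasing. It takes integer values exactly when $x_{a_*}=0$, that is, when $P_k=(a_*,0)$. The integral of $\omega_k$ from $(a_*,0)$ to $P_k(t)$, continued along the motion, is also strictly increasing, and it takes integer values at the same times. After a shift by an integer, these two functions differ by less than $1$. Formula (\ref{theta}) therefore gives
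\begin{equation} \label{phase}
|\varphi(t)-\nu_kt+S(t)-{\rm const}|<1,\qquad S(t)=\sum_{i\ne k}\int^{P_i(t)}\omega_k .
\end{equation}

Within a fixed coordinate subspace, $D$ is continuous on the set of regular points. By Proposition \ref{large} and Lemma \ref{indep}, every non-empty open subset of $X$ contains a regular point with $2D-7>M$ and with rationally independent frequencies. Its trajectory projects onto a dense subset of the product of the ovals. Hence there are $s$ and $t$ such that
$$
S(s)>D-1,\qquad S(s+t)<-D+1 .
$$
Since $S$ is bounded, there is also an $s'$ with $S(s'+t)-S(s')>-1$. By (\ref{phase}), the left hand side of (\ref{four}) exceeds $2D-7$. Thus this point belongs to $G_M$.
\proofend

\begin{remark}
{\rm Suppose that the eigenvectors span $H$ and some limit point is not tame. Quasi-periodic geodesics are then still dense. The proof shows how a generic geodesic differs from them: for every principal hyperplane $x_a=0$, it has arcs of equal length whose numbers of intersections with this hyperplane differ by an arbitrarily large amount.}
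\end{remark}

\begin{problem}
{\rm Our theorems do not cover multiple eigenvalues, limit points of the spectrum that are themselves eigenvalues, or semi-axes tending to zero or infinity. What replaces condition (\ref{tame}) in these cases?}
\end{problem}

\end{document}
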